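\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title[Slices and measures of maximal entropy]{Analytic sets without increasing countable slices have measures of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study measures of maximal entropy for analytic subsets of a topological dynamical system. Wang and Zhang proved that, in an $h$-expansive system, an analytic set of positive packing or Bowen entropy has such a measure exactly when it is not a countable union of analytic sets of smaller entropy. We give a short proof which treats both entropies at once, by a single application of a Frostman-type lemma.

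The proof does not use $h$-expansiveness. Hence the characterization holds for sets of finite positive entropy in every system, which answers a question of Wang and Zhang. We also recover their criterion in terms of gauge functions, and give an elementary construction of a smooth curve in a smooth surface system with no measure of maximal entropy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{topological dynamical system} (TDS) consists of a compact metric space $(X,d)$ and a continuous map $T:X\to X$. We fix one, and write $\M(X)$ for the set of Borel probability measures on $X$, invariant or not.

The topological entropy of $T$ is the supremum of the entropies of its invariant measures. By a theorem of Newhouse \cite{Newhouse}, this supremum is attained for $C^\infty$ maps of closed manifolds. Feng and Huang \cite{FH} found a counterpart of the variational principle for nonempty analytic sets $Z\subset X$, that is, for continuous images of $\N^\N$. Let $h^P(Z)$ and $h^B(Z)$ be the packing and Bowen entropies of $Z$, and let $h^P_\mu(x)$ and $h^B_\mu(x)$ be the upper and lower local entropies of $\mu\in\M(X)$ (see \S\ref{prelim}). Their principle reads
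\begin{equation}\label{VP}
h^*(Z)=\sup\Big\{\int h^*_\mu(x)\,d\mu(x):\ \mu\in\M(X),\ \mu(Z)=1\Big\},\qquad *\in\{P,B\}.
\end{equation}
(For $*=B$ they assume that $T$ has finite entropy.) Wang and Zhang \cite{WZ} studied when this supremum is attained, and introduced the following notions.

\begin{definition}
Let $Z\subset X$ be analytic with $h^*(Z)>0$. A \emph{measure of maximal entropy} for $Z$ is a measure attaining the supremum in \eqref{VP}. An \emph{increasing countable slice} of $Z$ is a sequence of analytic sets $Z_i$ with $Z=\bigcup_iZ_i$ and $h^*(Z_i)<h^*(Z)$ for all $i$. Both notions refer to packing entropy if $*=P$, and to Bowen entropy if $*=B$.
\end{definition}

They showed that smoothness does not guarantee attainment.

\begin{example}[{\cite[Example 1.2]{WZ}}]\label{curve}
For a suitable $C^\infty$ self-map of $[0,1]^2$, the curve $\Delta=\{(r,r):0\le r<1\}$ has $h^P(\Delta)=h^B(\Delta)=\log2$ and has no measure of maximal entropy of either kind.
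\end{example}

They also proved that, in $h$-expansive systems, slices are the only obstruction \cite[Theorems 1.6 and 1.8]{WZ}. Our purpose is to give a simpler proof of these two theorems, in the following stronger form.

\begin{theorem}\label{packing}
Let $Z\subset X$ be analytic with $h^P(Z)>0$, and consider the properties
\begin{enumerate}
\item $Z$ has a measure of maximal packing entropy;
\item $Z$ has no increasing countable slice of packing entropy.
\end{enumerate}
Then $(2)\Rightarrow(1)$. If $h^P(Z)<\infty$, then also $(1)\Rightarrow(2)$.
\end{theorem}

A \emph{gauge function} is a function $b:\N\to(0,\infty)$ which decreases to $0$. The associated quantity $\M^b$ is defined in \S\ref{prelim}.

\begin{theorem}\label{bowen}
Let $Z\subset X$ be analytic with $h^B(Z)>0$, and consider the properties
\begin{enumerate}
\item $Z$ has a measure of maximal Bowen entropy;
\item $Z$ has no increasing countable slice of Bowen entropy;
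\item some gauge function $b$ satisfies $\M^b(Z)>0$ and $e^{sn}b(n)\to0$ for all $s<h^B(Z)$.
\end{enumerate}
Then $(3)\Rightarrow(2)\Rightarrow(1)$. If $h^B(Z)<\infty$, then $(1)\Rightarrow(2)$. If $(X,T)$ is $h$-expansive, then the three properties are equivalent.
\end{theorem}

In \cite{WZ}, the implications $(2)\Rightarrow(1)$ require $h$-expansiveness, and Question 1.12 there asks whether this hypothesis can be removed. Thus it can, although it cannot simply be dropped from $(1)\Rightarrow(3)$ (Remark \ref{r-gauge}). The finiteness condition in $(1)\Rightarrow(2)$ is automatic in $h$-expansive systems. It is not stated in \cite{WZ}, but without it that implication is false (Remark \ref{r-inf}).

The substance of both theorems is the following dichotomy.

\begin{theorem}\label{main}
Let $Z\subset X$ be analytic, $0<h\le\infty$ and $*\in\{P,B\}$. Then exactly one of the following holds:
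\begin{enumerate}
\item[(i)] there is $\mu\in\M(X)$ with $\mu(Z)=1$ and $h^*_\mu(x)\ge h$ for $\mu$-a.e.\ $x$;
\item[(ii)] $Z$ is covered by countably many Borel sets $Z_i$ with $h^*(Z_i)<h$.
\end{enumerate}
\end{theorem}

Wang and Zhang handle packing entropy by an inductive Cantor-type construction, following \cite{JP,FH}. For Bowen entropy they build a gauge function by another induction, modelled on Rogers \cite{Rogers}, and prove a Frostman lemma for compact sets. They then pass to analytic sets through principal symbolic extensions and a theorem of Sion and Sjerve \cite{SS}.

We replace all of this by one idea. Rather than deciding in advance at which radii and times the entropy should be seen, we attach to each point $x$ a \emph{schedule} $S$ of radii and times. We then apply a Frostman-type lemma once, to the set of all pairs $(x,S)$. The lemma returns either a measure, whose projection satisfies (i), or a weighted cover. In the latter case we test each point against the schedule on which the cover is thin at that point, and obtain (ii). The two entropies differ only in whether a schedule must contain infinitely many times or all but finitely many.

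The Frostman-type lemma (Lemma \ref{frostman}) is proved in full, but its ingredients are known. It is a discrete variant of the duality between modulus and measures due to Ambrosio, Di Marino and Savar\'e \cite[Theorem 5.1]{ADS}. Its proof combines the convexity argument for increasing sets from the theory of modulus \cite{Fuglede,Ziemer,ADS}, Choquet's capacitability argument \cite{Choquet}, and Howroyd's use of the Hahn--Banach theorem \cite{Howroyd}; the last also appears in \cite{FH,WZ}. Testing single points against one countable family of covers is in the spirit of the point-to-set principles \cite{LL,Dinowitz}. We use neither those principles nor \eqref{VP}.

After the definitions in \S\ref{prelim}, we prove two standard estimates in \S\ref{basic} and deduce the easier implications in \S\ref{easy}. Example \ref{curve} is constructed in \S\ref{example}. The main argument is in \S\ref{proof}, where Theorem \ref{main} is proved. In \S\ref{end} we complete the proofs of Theorems \ref{packing} and \ref{bowen}.

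\section{Preliminaries}\label{prelim}

Put $d_n(x,y)=\max_{0\le j<n}d(T^jx,T^jy)$, and let $B_n(x,\eps)$ and $\overline B_n(x,\eps)$ be the open and closed $d_n$-balls. A set is \emph{$(n,\eps)$-separated} if its distinct points are at $d_n$-distance at least $\eps$. Any $E\subset X$ is covered by the balls $B_n(x,\eps)$ centred at the points of a maximal $(n,\eps)$-separated subset of $E$.

\subsection{Packing and Bowen entropies}
We follow \cite{Bowen73,FH}. For $E\subset X$, let $P^s_{N,\eps}(E)$ be the supremum of $\sum_je^{-sn_j}$ over countable disjoint families $\{\overline B_{n_j}(x_j,\eps)\}$ with $x_j\in E$ and $n_j\ge N$. Set
\[
P^s_\eps(E)=\inf_NP^s_{N,\eps}(E),\qquad
\mathcal P^s_\eps(E)=\inf\Big\{\sum_jP^s_\eps(E_j):E\subset\bigcup_jE_j\Big\}.
\]
For a gauge function $b$, let $\M^b_{N,\eps}(E)$ be the infimum of $\sum_jb(n_j)$ over countable covers $\{B_{n_j}(x_j,\eps)\}$ of $E$ with $n_j\ge N$. Set
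\[
\M^b_\eps(E)=\sup_N\M^b_{N,\eps}(E),\qquad \M^b(E)=\sup_{\eps>0}\M^b_\eps(E).
\]
When $b(n)=e^{-sn}$ we write $s$ in place of $b$. Finally,
\[
h^P(E,\eps)=\inf\{s>0:\mathcal P^s_\eps(E)=0\},\qquad h^B(E,\eps)=\inf\{s>0:\M^s_\eps(E)=0\},
\]
and $h^*(E)=\sup_{\eps>0}h^*(E,\eps)$. These quantities increase as $\eps$ decreases. Since $\mathcal P^s_\eps$ and $\M^b_\eps$ are outer measures, the entropy of a countable union is the supremum of the entropies of its members. This also holds at a fixed radius $\eps$.

\subsection{Local entropies}
For $\mu\in\M(X)$ and $x\in X$ put
\[
h^P_\mu(x,\eps)=\limsup_{n\to\infty}\frac{-\log\mu(B_n(x,\eps))}n,\qquad
h^B_\mu(x,\eps)=\liminf_{n\to\infty}\frac{-\log\mu(B_n(x,\eps))}n,
\]
and $h^*_\mu(x)=\sup_{\eps>0}h^*_\mu(x,\eps)$. Again these increase as $\eps$ decreases. They are Borel functions of $x$, because $x\mapsto\mu(B_n(x,\eps))$ is lower semicontinuous. Recall that analytic sets are measurable for every Borel probability measure \cite{Kechris}.

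\subsection{$h$-expansive systems}
The system is \emph{$h$-expansive} if, for some $\delta>0$, all the sets $\bigcap_n\overline B_n(x,\delta)$ have zero topological entropy. Such a system has finite entropy. Moreover, by \cite[Proposition 2.2]{Bowen72}, for all $\eps,\beta>0$ there is a constant $c$ such that every ball $B_n(x,\delta)$ is covered by at most $ce^{\beta n}$ balls $B_n(y,\eps)$. Hence $\M^{s+\beta}_\eps\le c\,\M^s_\delta$, and so
\begin{equation}\label{hexp}
h^B(E)=h^B(E,\delta)\quad\text{for all }E\subset X.
\end{equation}
We need \eqref{hexp} only for $(1)\Rightarrow(3)$ in Theorem \ref{bowen}.

\section{Basic estimates for the entropy of subsets}\label{basic}

The estimates in this section are standard; compare \cite{MW,FH} and \cite[\S3]{WZ}. Fix $*\in\{P,B\}$. Call a subset of $\N$ \emph{large} if it is infinite, when $*=P$, and if it is cofinite, when $*=B$. For sets $E_n\subset X$ put
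\[
\Lim_nE_n=\big\{x:\ \{n:x\notin E_n\}\text{ is not large}\big\}.
\]
This is $\liminf_nE_n$ when $*=P$, and $\limsup_nE_n$ when $*=B$.

\begin{lemma}\label{upper}
Let $s\ge0$ and $C,\eps>0$. Suppose that, for each $n$, every $(n,\eps)$-separated subset of $E_n$ has at most $Cn^2e^{sn}$ points. Then $h^*(\Lim_nE_n,\eps)\le s$.
\end{lemma}

\begin{proof}
Let $t>s$, so that $\tau_N=\sum_{n\ge N}Cn^2e^{(s-t)n}\to0$. Each $E_n$ is covered by at most $Cn^2e^{sn}$ balls $B_n(x,\eps)$, whence $\M^t_{N,\eps}(\limsup_nE_n)\le\tau_N$. In a disjoint family of balls $\overline B_{n_j}(x_j,\eps)$, the centres with $n_j=n$ are $(n,\eps)$-separated. Hence $P^t_{N,\eps}(\bigcap_{n\ge\ell}E_n)\le\tau_N$ for $N\ge\ell$, and so $\mathcal P^t_\eps(\liminf_nE_n)=0$.
\end{proof}

Given $\mu\in\M(X)$, consider the open sets of centres of heavy balls,
\[
L_n(\mu,s,\eps)=\{x:\mu(B_n(x,\eps))>n^2e^{-sn}\}.
\]
The balls of radius $\eps$ around $(n,2\eps)$-separated points are disjoint, so
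\begin{equation}\label{count}
\text{an $(n,2\eps)$-separated subset of $L_n(\mu,s,\eps)$ has at most $n^{-2}e^{sn}$ points.}
\end{equation}
By the definition of local entropy,
\begin{equation}\label{light}
h^*_\mu(x,\eps)\ge s\quad\text{whenever }x\notin\Lim_nL_n(\mu,s,\eps).
\end{equation}
Together with Lemma \ref{upper}, these two facts give
\begin{equation}\label{bill}
h^*\big(\{x:h^*_\mu(x,\eps)<s\},\,2\eps\big)\le s.
\end{equation}

\begin{lemma}\label{lower}
If $\mu\in\M(X)$ and $E\subset X$, then $h^*_\mu(x)\le h^*(E)$ for $\mu$-a.e.\ $x\in E$.
\end{lemma}

\begin{proof}
We may assume $h^*(E)<\infty$. Let $t>s>h^*(E)$ and $\eps>0$. It suffices to show that $h^*_\mu(x,3\eps)\le t$ almost everywhere on $E$.

Let $*=B$, and let $E_N$ be the set of $x\in E$ with $\mu(B_n(x,2\eps))\le e^{-sn}$ for all $n\ge N$. A ball $B_n(y,\eps)$ with $n\ge N$ which meets $E_N$ has measure at most $e^{-sn}$. So the outer measure of $E_N$ is at most $\M^s_{N,\eps}(E)=0$. On $E\setminus\bigcup_NE_N$ we have $h^B_\mu(x,2\eps)\le s$.

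Let $*=P$. Then $E$ is covered by countably many sets $F$ with $P^s_\eps(F)<1$. For all sufficiently large $n$, the $(n,3\eps)$-separated subsets of such an $F$ have at most $e^{sn}$ points. Thus $\{x\in F:\mu(B_n(x,3\eps))\le e^{-tn}\}$ is covered by at most $e^{sn}$ balls, each of measure at most $e^{-tn}$. The Borel--Cantelli lemma gives $h^P_\mu(x,3\eps)\le t$ almost everywhere on $F$.
\end{proof}

\section{Proof of the easier implications}\label{easy}

The arguments here are essentially those of \cite[\S4]{WZ}. Suppose that $\mu(Z)=1$ and $Z\subset\bigcup_iZ_i$, where $h^*(Z_i)<h$ for all $i$. Lemma \ref{lower} shows that $h^*_\mu(x)<h$ almost everywhere. Therefore (i) and (ii) in Theorem \ref{main} exclude each other. If $h=h^*(Z)<\infty$, we also get $\int h^*_\mu\,d\mu<h^*(Z)$. This proves $(1)\Rightarrow(2)$ in Theorems \ref{packing} and \ref{bowen}.

Next assume (3) in Theorem \ref{bowen}, and fix $\eps$ with $\M^b_\eps(Z)>0$. If $h^B(E)<s<h^B(Z)$, then $b(n)\le e^{-sn}$ eventually, so $\M^b_\eps(E)\le\M^s_\eps(E)=0$. Countably many such sets $E$ cannot cover $Z$. This proves $(3)\Rightarrow(2)$.

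\section{Construction of Example \ref{curve}}\label{example}

As in \cite{WZ}, we give $\Delta$ an increasing countable slice. Their construction uses the dependence of entropy on the parameter in the quadratic family. Ours uses only the map $g(y)=4y(1-y)$ of $[0,1]$.

Choose $0<h_1<h_2<\cdots\nearrow\log2$. As $g$ is conjugate to the tent map, a suitable Bernoulli measure gives a non-atomic ergodic measure $\nu_j$ for $g$ with full support and entropy $h_j$. By the Brin--Katok theorem \cite{BK}, both local entropies of $\nu_j$ equal $h_j$ almost everywhere. Take a compact set $D_j\subset[0,4^{-j}]$ of such points with $\nu_j(D_j)>0$. Then $D=\{0\}\cup\bigcup_jD_j$ is a compact subset of $[0,\frac14]$.

Take $C^\infty$ functions $\psi,\chi:[0,1]\to[0,1]$ such that $\psi^{-1}(0)=D$, $\chi=1$ on $[0,\frac14]$, and $\chi=0$ on $[\frac12,1]$. Put
\[
\lambda(x)=\chi(x)(1-\psi(x))+(1-\chi(x))(2x-1)^2,\qquad
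T(x,y)=\Big(\frac{1+\lambda(x)}2,\ \lambda(x)g(y)\Big).
\]
Then $0\le\lambda\le1$ and $\lambda^{-1}(1)=D\cup\{1\}$, and $T$ is a $C^\infty$ self-map of the square. We use the maximum metric.

If $r\in D$, then $T^n(r,r)=(1,g^nr)$ for $n\ge1$. So $\iota(r)=(r,r)$ preserves every Bowen metric on $D$. For $s>h_j$ and $\eps>0$, \eqref{light} gives
\[
\iota(D_j)\subset\Lim_n\ \iota\big(D\cap L_n(\nu_j,s,\eps)\big).
\]
Hence $h^*(\iota(D_j))\le h_j$, by \eqref{count} and Lemma \ref{upper}. The image under $\iota$ of the normalized restriction of $\nu_j$ to $D_j$ has local entropies at least $h_j$ on $\iota(D_j)$. Lemma \ref{lower} now gives $h^*(\iota(D_j))=h_j$.

If $r\in[0,1)\setminus D$ and $T^n(r,r)=(x_n,y_n)$, then $\lambda(x_n)=\lambda(r)^{2^n}\to0$. So the orbit converges to $q=(\frac12,0)$. Thus, for each $\eps>0$, the set $R=\Delta\setminus\iota(D)$ is covered by the sets
\[
R_N=\{z:d(T^nz,q)<\eps/2\text{ for all }n\ge N\},\qquad N\in\N.
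\]
An $(n,\eps)$-separated subset of $R_N$ is $(N,\eps)$-separated, so its size is bounded independently of $n$. Lemma \ref{upper} gives $h^*(R_N,\eps)=0$, and hence $h^*(R)=0$.

Therefore $h^*(\Delta)=\log2$, and the sets $R\cup\{(0,0)\},\iota(D_1),\iota(D_2),\dots$ form an increasing countable slice for both entropies. By \S\ref{easy}, $\Delta$ has no measure of maximal entropy.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{A Frostman-type lemma}
The following statement involves no dynamics.

\begin{lemma}\label{frostman}
Let $A$ be a nonempty analytic subset of a compact metric space $Y$. For each $\sigma$ in a countable set, let $w_\sigma>0$ and let $\mathcal U_\sigma$ be a finite family of open subsets of $Y$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There are a Borel probability measure $m$, carried by a compact subset of $A$, and a constant $C$ such that $m(U)\le Cw_\sigma$ for all $\sigma$ and all $U\in\mathcal U_\sigma$.
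\item[(b)] There are numbers $c_{\sigma,U}\ge0$ such that $\sum_{U\in\mathcal U_\sigma}c_{\sigma,U}\le1/w_\sigma$ for all $\sigma$, and
$\sum_\sigma\sum_{U\in\mathcal U_\sigma}c_{\sigma,U}1_U=\infty$ everywhere on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the sets $U$ cover $A$, since otherwise a Dirac mass gives (a). Consider the Banach space of real arrays $c=(c_{\sigma,U})$ with
\[
\|c\|^2=\sum_\sigma\Big(w_\sigma\sum_{U\in\mathcal U_\sigma}|c_{\sigma,U}|\Big)^2<\infty.
\]
It is reflexive, being an $\ell^2$-sum of finite-dimensional spaces. For $c\ge0$, the function $f_c=\sum_{\sigma,U}c_{\sigma,U}1_U$ is lower semicontinuous. For $E\subset Y$ put
\[
\gamma(E)=\inf\{\|c\|:c\ge0,\ f_c\ge1\text{ on }E\}\in[0,\infty].
\]
If $\gamma(A)=0$, we obtain (b) by adding arrays $c^j\ge0$ with $\|c^j\|\le2^{-j}$ and $f_{c^j}\ge1$ on $A$. So suppose that $\gamma(A)>t>0$. We prove (a).

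\smallskip
\emph{Step 1: if $E_j\nearrow E$ and $\gamma(E_j)\le t$ for all $j$, then $\gamma(E)\le t$.}
Given $\eta>0$, choose $c^j\ge0$ with $\|c^j\|\le t+\eta$ and $f_{c^j}\ge1$ on $E_j$. These conditions persist if $c^j$ is replaced by a convex combination of $c^j,c^{j+1},\dots$. By reflexivity and Mazur's lemma, we may therefore assume that $(c^j)$ converges in norm. Passing to a subsequence, we may assume that $\sum_j\|c^{j+1}-c^j\|\le\eta$. The array $c^1+\sum_j|c^{j+1}-c^j|$ dominates every $c^j$, so $\gamma(E)\le t+2\eta$.

\smallskip
\emph{Step 2: some compact $K\subset A$ has $\gamma(K)>0$.}
Let $\phi:\N^\N\to A$ be a continuous surjection. By Step 1, we can choose $n_1,n_2,\dots$ successively so that the sets
\[
\Gamma_j=\{\omega\in\N^\N:\omega_1\le n_1,\dots,\omega_j\le n_j\}
\]
satisfy $\gamma(\phi(\Gamma_j))>t$. The sets $\Gamma=\bigcap_j\Gamma_j$ and $K=\phi(\Gamma)$ are compact. Any sequence $\omega^j\in\Gamma_j$ has a subsequence converging to a point of $\Gamma$, so every open set containing $\Gamma$ contains some $\Gamma_j$. If $f_c\ge1$ on $K$, this applies to $\{f_{2c}\circ\phi>1\}$ and gives $2\|c\|>t$. Thus $\gamma(K)\ge t/2$.

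\smallskip
\emph{Step 3: the measure.}
For a continuous real function $u$ on $K$, put
\[
p(u)=\inf\{\|c\|:c\ge0,\ f_c\ge u\text{ on }K\}.
\]
This is finite, because finitely many of the sets $U$ cover $K$, and it is sublinear in $u$. The Hahn--Banach theorem gives a linear functional $\Lambda\le p$ with $\Lambda(1)=p(1)=\gamma(K)$. Since $p(u)=0$ for $u\le0$, the functional $\Lambda$ is positive. It is therefore integration against a measure $m$ on $K$ of mass $\gamma(K)>0$. If $U\in\mathcal U_\sigma$ and $0\le u\le1_U$, then $\Lambda(u)\le p(u)\le w_\sigma$. Hence $m(U)\le w_\sigma$, and normalizing $m$ gives (a).
\end{proof}

\subsection{Proof of the dichotomy}
By \S\ref{easy}, it remains to show that (i) or (ii) holds. We may assume $Z\ne\emptyset$. Choose $0<s_1<s_2<\cdots\nearrow h$. A triple $\sigma=(i,k,n)\in\N^3$ will stand for the exponent $s_i$, the radius $1/k$ and the time $n$. Call $S\subset\N^3$ a \emph{schedule} if
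\[
\text{for every $i$ there is $k$ such that }\{n:(i,k,n)\in S\}\text{ is large.}
\]
The schedules form a nonempty Borel subset $\mathcal S$ of $\{0,1\}^{\N^3}$. Hence $A=Z\times\mathcal S$ is analytic in $Y=X\times\{0,1\}^{\N^3}$.

For $\sigma=(i,k,n)$, cover $X$ by finitely many balls $B_n(y,1/k)$, and let $\mathcal B_\sigma$ be the family of the enlarged balls $B_n(y,3/k)$. We apply Lemma \ref{frostman} with
\[
w_\sigma=e^{-s_in},\qquad
\mathcal U_\sigma=\big\{V\times\{S:\sigma\in S\}:\ V\in\mathcal B_\sigma\big\}.
\]

\smallskip
\emph{Alternative} (a) \emph{implies} (i).
Let $\mu$ be the projection of $m$ to $X$, so that $\mu(Z)=1$. Put $L_\sigma=L_n(\mu,s_i,1/k)$. By \eqref{count}, $L_\sigma$ is covered by at most $n^{-2}e^{s_in}$ balls $B_n(x,2/k)$. Each of these lies in a member of $\mathcal B_\sigma$, so
\[
m\{(x,S):x\in L_\sigma,\ \sigma\in S\}\le Cn^{-2}.
\]
By the Borel--Cantelli lemma, $m$-a.e.\ $(x,S)\in A$ has the following property: for all $i$ and $k$, only finitely many $n$ satisfy both $(i,k,n)\in S$ and $x\in L_{i,k,n}$. Since $S$ is a schedule, for every $i$ there is then a $k$ such that $\{n:x\notin L_{i,k,n}\}$ is large. By \eqref{light}, $h^*_\mu(x)\ge s_i$ for every $i$. This is (i).

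\smallskip
\emph{Alternative} (b) \emph{implies} (ii).
We are given functions $f_\sigma=\sum_{V\in\mathcal B_\sigma}c_{\sigma,V}1_V$ on $X$, with $c_{\sigma,V}\ge0$ and $\sum_Vc_{\sigma,V}\le e^{s_in}$, such that
\begin{equation}\label{diverge}
\sum_{\sigma\in S}f_\sigma(x)=\infty\quad\text{for every $x\in Z$ and every schedule $S$.}
\end{equation}
Define open sets $E_\sigma$ and Borel sets $Z_i$ by
\[
E_\sigma=\{x:f_\sigma(x)>(ikn)^{-2}\},\qquad Z_i=\bigcap_k\ \Lim_nE_{i,k,n}.
\]
If $F\subset E_\sigma$ is $(n,6/k)$-separated, then each $V\in\mathcal B_\sigma$ contains at most one point of $F$. Hence
\[
(ikn)^{-2}\,\#F\le\sum_{x\in F}f_\sigma(x)\le e^{s_in}.
\]
Lemma \ref{upper} gives $h^*(Z_i,6/k)\le s_i$ for every $k$, and so $h^*(Z_i)\le s_i<h$.

Finally, let $x\in Z$ and put $S_x=\{\sigma:x\notin E_\sigma\}$. Then
\[
\sum_{\sigma\in S_x}f_\sigma(x)\le\sum_{i,k,n}(ikn)^{-2}<\infty,
\]
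so $S_x$ is not a schedule, by \eqref{diverge}. That is, there is $i$ such that $\{n:x\notin E_{i,k,n}\}$ is large for no $k$. This says exactly that $x\in Z_i$, and (ii) follows. \qed

\section{Proof of Theorems \ref{packing} and \ref{bowen}}\label{end}

In view of \S\ref{easy}, two implications remain.

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in both theorems]
Apply Theorem \ref{main} with $h=h^*(Z)$. In case (ii), the sets $Z\cap Z_i$ would form an increasing countable slice. So (i) holds, and by Lemma \ref{lower} its measure satisfies $h^*_\mu(x)=h^*(Z)$ almost everywhere.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$ in Theorem \ref{bowen} for $h$-expansive systems]
Let $\mu$ be a measure of maximal entropy for $Z$, and put $h=h^B(Z)<\infty$. By Lemma \ref{lower}, $h^B_\mu(x)=h$ almost everywhere, and $\mu$ vanishes on every set of Bowen entropy less than $h$.

Put $\eps=\delta/2$, with $\delta$ as in \eqref{hexp}. For $0<s<h$, the set $\{x:h^B_\mu(x,\eps)<s\}$ has Bowen entropy at most $s$, by \eqref{bill} and \eqref{hexp}. It is therefore $\mu$-null. Thus
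\[
\min\big\{h,\ -\tfrac1n\log\mu(B_n(x,\eps))\big\}\longrightarrow h\quad\text{for $\mu$-a.e.\ }x.
\]
By Egorov's theorem, the convergence is uniform on a Borel set $F\subset Z$ with $\mu(F)>0$. Consequently
\[
b(n)=e^{-n^2}+\sup_{x\in F}\mu(B_n(x,\eps))
\]
is a gauge function with $e^{sn}b(n)\to0$ for all $s<h$. Any ball $B_n(y,\eps/2)$ which meets $F$ has measure at most $b(n)$. Hence $\M^b(Z)\ge\mu(F)>0$.
\end{proof}

We close with two remarks on the hypotheses, and one on further consequences.

\begin{remark}\label{r-gauge}
The implication $(1)\Rightarrow(3)$ fails for general systems. Let $Z=X$ be an infinite product of subshifts whose entropies are positive and have finite sum. The product of invariant measures of maximal entropy on the factors gives (1), by \cite{BK}. A fixed radius sees only finitely many factors, so $h^B(X,\eps)<h^B(X)$ for every $\eps$. But (3) would give one $\eps$ with $\M^s_\eps(X)\ge\M^b_\eps(X)>0$ for all $0<s<h^B(X)$.
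\end{remark}

\begin{remark}\label{r-inf}
If $h^*(Z)=\infty$, then (1) always holds. Indeed, Theorem \ref{main} gives measures $\mu_j$ on $Z$ with local entropy at least $2^j$ almost everywhere. Put $\mu=\sum_{j\ge1}2^{-j}\mu_j$. For $0<s<2^j$, the set $\{h^*_\mu<s\}$ has entropy at most $s$ by \eqref{bill}, so it is $\mu_j$-null by Lemma \ref{lower}. Hence $\int h^*_\mu\,d\mu=\infty$. However, (2) fails for $Z=\bigcup_j\{1,\frac12,\dots,\frac1j\}^\N$ in the shift on $[0,1]^\N$. For sets of infinite entropy, the correct form of the characterization is Theorem \ref{main} with $h=\infty$.
\end{remark}

\begin{remark}
For $0<h<h^*(Z)$, alternative (ii) is impossible. So Theorem \ref{main} and Lemma \ref{lower} also prove \eqref{VP}, in every TDS.

Moreover, \S\ref{basic} and \S\ref{proof} use nothing about the $d_n$ except that each is a compatible metric. With $d_n(x,y)=e^n|x-y|$ on a closed cube, $h^B$ becomes Hausdorff dimension. Applying Theorem \ref{main} in each closed unit cube, and then Lemma \ref{lower}, we recover \cite[Corollary 1.10]{WZ}: an analytic set in Euclidean space, of Hausdorff dimension $\alpha>0$, carries a probability measure vanishing on all sets of dimension less than $\alpha$ if and only if it is not a countable union of analytic sets of dimension less than $\alpha$.
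\end{remark}

\end{document}
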